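\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equisingular approximations with logarithmic poles]
{An elementary proof of Guan's theorem on equisingular approximations
with logarithmic poles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guan proved that every complex manifold of dimension at least two carries a
quasi-plurisubharmonic function whose complex singularity exponent at a
prescribed point is strictly smaller than that of each local majorant with
logarithmic poles. In this note, we deduce his theorem from the Weierstrass
preparation theorem and Fubini's theorem.
\end{abstract}

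\maketitle

\section{Introduction}

For a quasi-plurisubharmonic function $\varphi$ on a complex manifold $M$
(locally, the sum of a plurisubharmonic function and a smooth function),
the multiplier ideal $\mathcal{I}(\varphi)_{z_0}$ of Nadel \cite{Nadel}
consists of those $f\in\mathcal{O}_{z_0}$ for which $|f|^2e^{-2\varphi}$ is
integrable near $z_0$. The complex singularity exponent (see \cite{DK}) is
$$c_{z_0}(\varphi):=\sup\{t\geq0\mid e^{-2t\varphi}
\text{ is integrable near }z_0\}.$$
We say that $\varphi_A$ has logarithmic poles if locally
\begin{equation}\label{equ:poles}
\varphi_A=c\log\sum_{k=1}^N|g_k|^2+O(1),
\end{equation}
with $c\in\mathbb{R}$, holomorphic functions $g_k$, and a bounded term $O(1)$.

When $M$ is compact, $\varphi$ is a decreasing limit of quasi-plurisubharmonic
functions which are smooth outside analytic sets and equisingular to
$\varphi$, that is, have the same multiplier ideals
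(\cite{DPS}, see also \cite{Dem-note}).
This led Demailly \cite{Dem-note} to the following

\begin{Question}\label{ques:Demailly}
Is there always a decreasing equisingular approximation of $\varphi$ by
quasi-plurisubharmonic functions with logarithmic poles?
\end{Question}

Guan showed that the answer is no, as a consequence of

\begin{Theorem}[\cite{Guan1}]\label{thm:main}
Let $M$ be a complex manifold of dimension $n\geq2$, compact or not, and let
$z_0\in M$. There is a quasi-plurisubharmonic function $\varphi$ on $M$ such
that
$$c_{z_0}(\varphi)<c_{z_0}(\varphi_A)$$
whenever $\varphi_A$ is plurisubharmonic near $z_0$, has logarithmic poles,
and satisfies $\varphi_A\geq\varphi$ near $z_0$.
\end{Theorem}

The proof in \cite{Guan1} uses the weight
$\log\max\{|z_1|,\dots,|z_{n-1}|,|z_n|^a\}$ with $a$ irrational. It rests on
the Demailly--Pham inequality \cite{DP}, a comparison theorem for Lelong
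numbers of Monge--Amp\`ere currents, and the rationality of log canonical
thresholds, which comes from resolution of singularities.
Later, Guan \cite{Guan2} decided Question \ref{ques:Demailly} locally for all
weights $\log\sum_j|z_j|^{a_j}$, using the concavity of minimal $L^2$
integrals. Combined with openness, his argument gives a second proof of
Theorem \ref{thm:main}. An and Seo \cite{AS} treated all toric weights by
convex analysis, but only for toric approximants.

In this note, we prove Theorem \ref{thm:main} without any of these tools.
Irrationality forces $\varphi_A$ to be strictly less singular than $\varphi$
along some coordinate axis, and integration along the lines parallel to that
axis turns this gain into a larger exponent.
The idea of a diagonal weight with an irrational ratio of exponents is due to
Guan \cite{Guan1}. He also notes in \cite{Guan2} that restriction to lines
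shows that such a weight does not itself have logarithmic poles.
We apply that observation to the majorant $\varphi_A$, and combine it with a
classical one-variable estimate (Lemma \ref{lem:integrable}).

Our weight is defined in the following

\begin{Remark}\label{rem:weight}
Fix real numbers $a_1,\dots,a_n>1$ with
$$\frac1{a_1}+\cdots+\frac1{a_n}=1
\qquad\text{and}\qquad \frac{a_1}{a_2}\notin\mathbb{Q},$$
for instance $a_1=\sqrt2$ and $a_2=\cdots=a_n=(n-1)(2+\sqrt2)$. The function
$$\psi:=\frac12\log\big(|z_1|^{2a_1}+\cdots+|z_n|^{2a_n}\big)$$
is plurisubharmonic on $\mathbb{C}^n$. Since $2a_j>2$, it is of class $C^2$
away from the origin $o$.

Take a chart of $M$ in which $z_0=o$, and a smooth function $\chi$ with
compact support in the chart and equal to $1$ near $z_0$. Put
$\varphi:=\chi\psi$, extended by zero to $M$. Then $\varphi$ is
plurisubharmonic near $z_0$ and of class $C^2$ on $M\setminus\{z_0\}$.
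In local coordinates $w$, a $C^2$ function becomes plurisubharmonic on a small
ball after adding a large multiple of $|w|^2$. Hence $\varphi$ is
quasi-plurisubharmonic on $M$.
\end{Remark}

This weight also answers Question \ref{ques:Demailly} directly, without the
openness theorem \cite{Ber} that is used for this step in \cite{Guan1}.

\begin{Remark}
Lemma \ref{lem:nonintegrable} gives
$\mathcal{I}(\varphi)_{z_0}\neq\mathcal{O}_{z_0}$. By inequality
\eqref{equ:goal}, $\mathcal{I}(\varphi_A)_{z_0}=\mathcal{O}_{z_0}$ for every
quasi-plurisubharmonic $\varphi_A\geq\varphi$ with logarithmic poles.
So no such $\varphi_A$ is equisingular to $\varphi$.
\end{Remark}

\section{Some Preparations}

We state the textbook theorem on which the proof depends, and then estimate
two integrals. All integrals are taken with respect to Lebesgue measure.

\subsection{The Weierstrass preparation theorem}

Write $z'=(z_2,\dots,z_n)$.

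\begin{Theorem}[{see \cite[Chapter II, \S2]{Dem-book}}]\label{thm:W}
Let $g$ be holomorphic near $o\in\mathbb{C}^n$, and suppose that $g(z_1,0)$
has a zero of finite order $m\geq1$ at $z_1=0$. Then $g=uP$ near $o$, where
$u$ is holomorphic, $u(o)\neq0$, and $P$ is a monic polynomial of degree $m$
in $z_1$ whose coefficients are holomorphic functions of $z'$.
\end{Theorem}

\subsection{Observations}

Both lemmas below are standard. The first is the classical argument for
$c_o(\log|g|)\geq1/m$, with an extra factor that does not depend on $z_1$.

\begin{Lemma}\label{lem:integrable}
Let $g$ and $m$ be as in Theorem \ref{thm:W}, and let $0<s<1$. Then
$|g|^{-2s/m}|z_2\cdots z_n|^{-2s}$ is integrable near $o$.
\end{Lemma}

\begin{proof}
On a small polydisc $\{\max_j|z_j|<r\}$ we have $g=uP$ with $1/u$ bounded, so
we may replace $g$ by $P$. Fix $z'$, and let $\zeta_1,\dots,\zeta_m$ be the
roots of $P(\cdot,z')$, counted with multiplicity. Since
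$|P(z_1,z')|^{1/m}\geq\min_i|z_1-\zeta_i|$, we have
$$\int_{|z_1|<r}|P(z_1,z')|^{-2s/m}
\leq\sum_{i=1}^m\int_{|z_1|<r}|z_1-\zeta_i|^{-2s}
\leq m\Big(\frac{\pi}{1-s}+\pi r^2\Big),$$
where the last two terms come from the regions $|z_1-\zeta_i|<1$ and
$|z_1-\zeta_i|\geq1$. This bound is independent of $z'$, and
$|z_2\cdots z_n|^{-2s}$ is locally integrable in $z'$. The lemma follows by
Fubini's theorem.
\end{proof}

The second is the usual volume computation for a diagonal weight
(compare \cite{Guan2}).

\begin{Lemma}\label{lem:nonintegrable}
Let $\psi$ be as in Remark \ref{rem:weight}. Then $e^{-2\psi}$ is not
integrable near $o$. In particular, $c_o(\psi)\leq1$.
\end{Lemma}

\begin{proof}
The polydisc $D_r:=\{\max_j|z_j|^{a_j}<r\}$ has volume $\pi^nr^2$, and
$e^{-2\psi}\geq1/(nr^2)$ on $D_r$. Thus $\int_{D_r}e^{-2\psi}\geq\pi^n/n$ for
all $r>0$. If $e^{-2\psi}$ were integrable near $o$, these integrals would
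tend to $0$ as $r\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $\varphi$ as in Remark \ref{rem:weight}, so that $\varphi=\psi$ near
$z_0=o$. Let $\varphi_A\geq\psi$ be any function of the form \eqref{equ:poles}
near $o$; it need not be plurisubharmonic. In view of Lemma
\ref{lem:nonintegrable}, we only have to show that
\begin{equation}\label{equ:goal}
c_o(\varphi_A)>1.
\end{equation}
If $c\leq0$, or if $g_k(o)\neq0$ for some $k$, then $\varphi_A$ is bounded
below near $o$ and $c_o(\varphi_A)=+\infty$. So assume that $c>0$ and that
every $g_k$ vanishes at $o$.

From $\varphi_A\geq\psi$ we get
\begin{equation}\label{equ:coordinates}
\varphi_A\geq a_j\log|z_j|\qquad(j=1,\dots,n).
\end{equation}
In particular, the restrictions of $g_1,\dots,g_N$ to the $z_j$-axis are not
all identically zero near $o$. Let $m_j\geq1$ be the least of their orders of
vanishing at $o$. On this axis $\varphi_A=2cm_j\log|z_j|+O(1)$, so letting
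$z_j\to0$ in \eqref{equ:coordinates} gives $2cm_j\leq a_j$.
Equality cannot hold for both $j=1$ and $j=2$, because $a_1/a_2$ is
irrational. After exchanging these two indices if necessary, we have
$2cm_1<a_1$, and therefore
$$\sigma:=\frac1{2cm_1}+\frac1{a_2}+\cdots+\frac1{a_n}>1.$$

Choose $g\in\{g_1,\dots,g_N\}$ with order $m_1$ along the $z_1$-axis. By
\eqref{equ:poles}, $\varphi_A\geq2c\log|g|+O(1)$ on a neighborhood of $o$ in
$\mathbb{C}^n$. Divide this inequality by $2cm_1$, divide
\eqref{equ:coordinates} by $a_j$ for $j=2,\dots,n$, and add the results:
$$\sigma\varphi_A\geq\frac1{m_1}\log|g|+\log|z_2\cdots z_n|+O(1).$$
By Lemma \ref{lem:integrable}, $e^{-2s\sigma\varphi_A}$ is integrable near $o$
for every $s\in(0,1)$. Hence $c_o(\varphi_A)\geq\sigma>1$, which is
\eqref{equ:goal}. \qed

\begin{thebibliography}{99}

\bibitem{AS} J. An and H. Seo,
On equisingular approximation of plurisubharmonic functions,
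arXiv:2112.02318.

\bibitem{Ber} B. Berndtsson,
The openness conjecture for plurisubharmonic functions,
arXiv:1305.5781.

\bibitem{Dem-note} J.-P. Demailly,
Multiplier ideal sheaves and analytic methods in algebraic geometry,
School on Vanishing Theorems and Effective Results in Algebraic Geometry
(Trieste, 2000), ICTP Lect. Notes 6, Trieste, 2001, 1--148.

\bibitem{Dem-book} J.-P. Demailly,
Complex analytic and differential geometry,
online book, Institut Fourier, Grenoble.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar,
Semi-continuity of complex singularity exponents and K\"ahler--Einstein
metrics on Fano orbifolds,
Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), no. 4, 525--556.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider,
Pseudo-effective line bundles on compact K\"ahler manifolds,
Internat. J. Math. 12 (2001), 689--741.

\bibitem{DP} J.-P. Demailly and H. H. Pham,
A sharp lower bound for the log canonical threshold,
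Acta Math. 212 (2014), no. 1, 1--9.

\bibitem{Guan1} Q. A. Guan,
Nonexistence of decreasing equisingular approximations with logarithmic poles,
J. Geom. Anal. 27 (2017), no. 1, 886--892; arXiv:1506.04581.

\bibitem{Guan2} Q. A. Guan,
Decreasing equisingular approximations with analytic singularities,
arXiv:1807.02828.

\bibitem{Nadel} A. Nadel,
Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar
curvature,
Ann. of Math. (2) 132 (1990), no. 3, 549--596.

\end{thebibliography}

\end{document}
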